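# Variation and jump inequalities for Riesz transforms of arbitrary measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mas and Tolsa asked whether, for an arbitrary measure $\mu$ on $\mathbb R^d$ without atoms, $L^2(\mu)$ boundedness of the $n$-dimensional Riesz transform implies that of its $\rho$-variation for $\rho>2$. We prove that it does when $n=d-1$ or $n=1$. This includes the Cauchy transform and every case with $d\le3$. We also obtain all $L^p$ bounds, weak type $(1,1)$, and the endpoint jump inequality, in non-tangential form. In every codimension, the same conclusions hold whenever all smooth odd singular integrals are bounded on $L^2(\mu)$.

## 1. Introduction

Fix integers $1\le n<d$. A kernel $K:\mathbb R^d\setminus\{0\}\to\mathbb R$ is *admissible* if it is odd, $C^2$, and $|\nabla^jK(x)|\le|x|^{-n-j}$ for $j=0,1,2$. Up to a constant, the components of the Riesz kernel $x/|x|^{n+1}$ are admissible. Put
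$$T_t\nu(x)=\int_{|x-y|>t}K(x-y)\,d\nu(y).$$
Boundedness on $L^2(\mu)$ means that the operators $f\mapsto T_t(f\mu)$ are bounded uniformly in $t$.

For a function $a$ on $I\subset\mathbb R$, consider finite sequences $s_1<t_1\le s_2<t_2\le\cdots$ in $I$. The variation $V_q(a;I)$ is the supremum of $(\sum_j|a(t_j)-a(s_j)|^q)^{1/q}$. The jump count $N_\lambda(a;I)$ is the supremum of the number of $j$ with $|a(t_j)-a(s_j)|>\lambda$.

**Question** (Mas–Tolsa [MT2, §1]). Let $\mu$ be an arbitrary measure without atoms whose maximal Riesz transform is bounded on $L^2(\mu)$. Is the $\rho$-variation of the truncated Riesz transforms bounded on $L^2(\mu)$ for $\rho>2$?

### Previous results

After treating Lipschitz graphs [MT1], Mas and Tolsa proved the $\rho$-variation inequality for uniformly rectifiable measures, first on $L^2$ [MT2] and then on $L^p$ and in weak type $(1,1)$ [MT3]. By the solutions of the David–Semmes problem for $n=1$ [MMV] and $n=d-1$ [NToV], this answers the question for *Ahlfors regular* measures in those dimensions. The recent preprint [O] announces the remaining cases of the David–Semmes problem, again for Ahlfors regular measures.

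For general measures I know of no variational inequality. What is known concerns the singular integrals themselves. Define
$$\theta_\nu(x,r)=\frac{\nu(B(x,r))}{r^n},\qquad \beta_\nu(x,r)^2=\inf_{P}\frac1{r^{n+2}}\int_{B(x,r)}\operatorname{dist}(y,P)^2\,d\nu(y),$$
where $P$ ranges over affine $n$-planes, and
$$\mathcal E(\nu)=\int\!\!\int_0^\infty\beta_\nu(x,r)^2\,\theta_\nu(x,r)\,\frac{dr}r\,d\nu(x).$$
Girela-Sarrión [G] and Jaye–Nazarov–Tolsa [JNT] proved that, for $\mu$ without atoms, all singular integrals with smooth odd kernels are bounded on $L^2(\mu)$ if and only if, for some $A$,
$$\mu(B(x,r))\le Ar^n\ \text{ for all balls},\qquad \mathcal E(\mu|_Q)\le A^2\mu(Q)\ \text{ for all cubes}.\tag{JW}$$
Dąbrowski and Tolsa [DT] proved that for $n=d-1$ boundedness of the Riesz transform alone implies (JW). The planar case is in [AT].

### New results

For $F=V_q$ or $N_\lambda$, define the non-tangential quantity
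$$F^*(\nu,x;I)=\sup_{x'\in\mathbb R^d}F\big(t\mapsto T_t\nu(x');\ I\cap(2|x-x'|,\infty)\big).$$
We omit $I$ when $I=(0,\infty)$, and put $J_\lambda^*=\lambda(N_\lambda^*)^{1/2}$. The choice $x'=x$ shows that these dominate the usual operators.

**Theorem 1.** *Let $n=d-1$ or $n=1$. Let $\mu$ be a Radon measure without atoms whose Riesz transform is bounded on $L^2(\mu)$. Then the $\rho$-variation of the truncated Riesz transforms is bounded on $L^2(\mu)$ for every $\rho>2$. Moreover, all conclusions of Theorem 2 hold.*

**Theorem 2.** *Let $1\le n<d$, let $\mu$ satisfy (JW), and let $K$ be admissible. Let $F^*$ be $V_\rho^*$ with $\rho>2$, or $J_\lambda^*$ with $\lambda>0$. Then, for finite signed measures $\nu$, $\alpha>0$ and $1<p<\infty$,*
$$\mu\{F^*(\nu,\cdot)>\alpha\}\le C\,\frac{\|\nu\|}{\alpha},\qquad \|F^*(f\mu,\cdot)\|_{L^p(\mu)}\le C_p\|f\|_{L^p(\mu)}.$$
*The constants depend only on $n,d,A,p,\rho$, and not on $\lambda$.*

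The jump and non-tangential estimates appear to be new even for uniformly rectifiable measures.

For $2\le n\le d-2$ I do not settle the question as posed. Theorem 2 reduces it to showing that the Riesz transform alone forces (JW), which to my knowledge is open.

### Method

We follow the strategy of Zorin-Kranich [ZK]. One compares long variations with a martingale on cells with small boundaries. One uses that a mean-zero piece matters only when the truncating sphere cuts it. One then proves a weak type estimate for the *non-tangential* operator, from which the other bounds follow.

In [ZK] the space is Ahlfors regular, thin annuli have small measure, and the kernel integrates to zero on annuli. All three assumptions fail here; a single sphere may carry all the mass. The main new tool is Lemma 4, which replaces the thin annulus hypothesis by a covering argument for spherical caps. Cancellation comes from the corona decomposition of Azzam and Tolsa.

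## 2. Preliminaries

Balls are closed. A measure has *growth* if $\nu(B(x,r))\le r^n$ for all balls. Dividing $\mu$ by a constant, we assume $A=1$. The centred maximal operator $M_\nu$ is bounded on $L^p(\nu)$, $p>1$, for every Radon measure $\nu$.

The function $T_t\nu(x')$ is right-continuous in $t$, and it is continuous at $x'$ if $|\nu|(\partial B(x',t))=0$. So the suprema above can be restricted to countable sets. For fixed $I$, the starred quantities are lower semicontinuous in $x$.

We use the elementary inequalities
$$N_{\lambda+\lambda'}(a+b)\le N_\lambda(a)+N_{\lambda'}(b),\qquad \lambda^qN_\lambda\le V_q^q\le q\int_0^\infty s^{q-1}N_s\,ds.\tag{2.1}$$
Our estimates hold for all $\lambda$, so constant multiples of $\lambda$ are harmless.

As a convex substitute for the jump count (compare [PX]) we use the truncated variation
$$\Lambda_\lambda(a)=\sup\sum_j(|a(t_j)-a(s_j)|-\lambda)_+,$$
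and define $\Lambda^*_\lambda$ as above. It is convex in $a$, and
$$\Lambda_{\lambda+\lambda'}(a+b)\le\Lambda_\lambda(a)+\Lambda_{\lambda'}(b),\qquad \lambda N_{2\lambda}\le\Lambda_\lambda\le\int_\lambda^\infty N_s\,ds.\tag{2.2}$$

If a locally finite set of points $c_i$ cuts an interval $I$ into relatively closed intervals $I_i$, then
$$N_{3\lambda}(a;I)\le\sum_iN_\lambda(a;I_i)+N_\lambda(a;\{c_i\}).\tag{2.3}$$
To see this, split each jump at the first and last cut points it contains.

If $|x'-y|>2|x-x'|$, then $\frac12|x'-y|<|x-y|<\frac32|x'-y|$. Hence
$$V_1^*(\nu,x;[r,R])\lesssim\int_{r/2<|x-y|\le2R}\frac{d|\nu|(y)}{|x-y|^n}.\tag{2.4}$$

### Quoted results

The inequality
$$\lambda^2\int N_\lambda\big((A_kf)_k\big)\lesssim\|f\|_2^2\tag{2.5}$$
holds when the $A_k$ are the conditional expectations of a filtration. It also holds when $A_kf(u)$ is the Lebesgue average of $f$ over $[u-2^k,u+2^k]$. See [PX, JSW].

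We need the corona decomposition of [AT, Lemma 7.2] on the David–Mattila lattice, in the form used in [G, §§3–5, Lemma D and Main Lemma].

Let $\nu$ be compactly supported with growth. There are nested partitions $\mathcal D_k$, $k\ge0$, of $R_0=\operatorname{supp}\nu$, with $\mathcal D_0=\{R_0\}$. A cell $Q\in\mathcal D_k$ has size $\ell(Q)=A_0^{-k}\ell(R_0)$, where $A_0>2$ is a constant. It lies in a ball $B_Q$ centred at $z_Q\in Q$, with $\ell(Q)\lesssim\operatorname{diam}B_Q\le\ell(Q)$.

There is also a family of cells $\mathrm{Top}\ni R_0$ with the properties below. Here $R\in\mathrm{Top}$, $\theta_R=\nu(B_R)/\ell(R)^n$, and $\mathrm{Stop}(R)$ consists of the maximal cells of $\mathrm{Top}$ strictly below $R$.

* **(C1)** $\nu(B_R)\lesssim\nu(R)$, and $\nu\{x\in R:\operatorname{dist}(x,R_0\setminus R)\le s\ell(R)\}\lesssim s^{1/2}\nu(R)$ for $0<s\le1$.
* **(C2)** If a cell $Q\subset R$ lies in no cell of $\mathrm{Stop}(R)$, then $\nu(1.1B_Q)\lesssim\theta_R\ell(Q)^n$.
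* **(C3)** There is a bilipschitz image $\Gamma_R$ of $\mathbb R^n$, with uniform constant, that contains $\nu$-almost all of $R\setminus\bigcup\mathrm{Stop}(R)$. For each $Q\in\mathrm{Stop}(R)$ there is a cell $\tilde Q$ with $Q\subset\tilde Q\subset R$, $B_{\tilde Q}\cap\Gamma_R\ne\emptyset$, and $\int_{2B_{\tilde Q}\setminus Q}|y-z_Q|^{-n}d\nu(y)\lesssim\theta_R$.
* **(C4)** $\sum_{R\in\mathrm{Top}}\theta_R^2\nu(R)+\sup_{\varepsilon>0}\|T_\varepsilon\nu\|_{L^2(\nu)}^2\lesssim\|\nu\|+\mathcal E(\nu)$.

The next construction comes from Tolsa's Calderón–Zygmund decomposition [T, Lemma 2.14].

**Lemma 3.** *Let $\tau$ be a Radon measure, $D_1,\dots,D_N$ balls with nondecreasing radii, and $m_i>0$. Suppose that $\sum\{m_j:j\le i,\ D_j\cap D_i\neq\emptyset\}\le C_0\tau(D_i)$ for every $i$. Then there are functions $g_i$ with*
$$0\le g_i\le\frac{2m_i}{\tau(D_i)}1_{D_i},\qquad\int g_i\,d\tau=m_i,\qquad\sum_ig_i\le4C_0.$$

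*Proof.* Proceed by induction. By Chebyshev's inequality, $\sum_{j<i}g_j\le2C_0$ on at least half of $D_i$. Take $g_i$ to be the appropriate multiple of the indicator of that set. Then $g_i\le2C_0$. ∎

## 3. Mean-zero pieces cut by spheres

Let $B_i=B(z_i,r_i)$ be finitely many balls. Let $b_i$ be a signed measure on $B_i$ with $b_i(B_i)=0$ and $\|b_i\|\le2m_i$. For a set $\Sigma$ of indices write $m(\Sigma)=\sum_{i\in\Sigma}m_i$ and
$$M_\Sigma(x)=\sup_{r>0}r^{-n}\sum\{m_i:i\in\Sigma,\ 20r_i<|x-z_i|\le r\}.$$
Write $M$ when $\Sigma$ consists of all indices. Put
$$b^x=\sum_{i:\,x\notin20B_i}b_i,\qquad\Phi(x)=\sum_i\frac{m_ir_i}{(r_i+|x-z_i|)^{n+1}}.$$

**Lemma 4.** *Suppose $\tau(B(z_i,r))\le r^n$ for all $i$ and $r\ge r_i$. Then for $\alpha>0$,*
$$\tau\{M_\Sigma>\alpha\}\lesssim m(\Sigma)/\alpha,\tag{3.1}$$
$$\int_{\{M\le\alpha\}}\big(V_2^*(b^x,x)-C\Phi(x)\big)_+^2\,d\tau(x)\lesssim\alpha\sum_im_i.\tag{3.2}$$

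*Proof.* A ball $B(x,r)$ witnessing $M_\Sigma(x)>\alpha$ contains some $z_i$ with $r_i\le r$, so $\tau(B(x,5r))\le(6r)^n$. The Vitali covering lemma gives (3.1).

**Step 1: isolating the cut pieces.** Fix $x,x'$ and consider $t>2|x-x'|$. Put $D_i=|x'-z_i|$. Only indices with $x\notin20B_i$ and $D_i+r_i>2|x-x'|$ contribute to $T_tb^x(x')$. Call them *active*. For these, the triangle inequality gives
$$\tfrac12|x-z_i|\le D_i\le3|x-z_i|,\qquad r_i\le D_i/10.$$
Write
$$T_tb_i(x')=1_{t<D_i}\int K(x'-y)\,db_i(y)+h_i(t).$$
Since $b_i$ has mean zero, the first terms together have $V_1\lesssim\Phi(x)$. The function $h_i$ vanishes unless $|t-D_i|\le r_i$, and
$$\sup|h_i|+V_1(h_i)\lesssim m_iD_i^{-n}.$$

Cover $\mathbb R^d\setminus\{0\}$ by finitely many convex cones $\mathcal C=\{v\neq0:|v/|v|-e|\le1/10\}$, with $|e|=1$. Assign each active index to a cone containing $z_i-x'$. Fix one cone. Let $\mathcal A=\mathcal A(x,x')$ be its set of active indices, and let $H=\sum_{i\in\mathcal A}h_i$. Then $\sup|H|\lesssim M(x)$. It remains to bound $V_2(H)$ independently of $x'$.

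**Step 2: a cap is seen at only one scale.** Call a set $\Sigma$ of indices a *cap of radius $t$* if, for some $y\in\mathbb R^d$,
$$z_i-y\in\mathcal C\quad\text{and}\quad\big||z_i-y|-t\big|\le r_i\le t\qquad\text{for all }i\in\Sigma.$$
The function $v\mapsto|v|-v\cdot e$ is $\frac1{10}$-Lipschitz on $\mathcal C$. For $i,j\in\Sigma\cap\mathcal A$, apply this to the pair $z_i-y,\ z_j-y$ and to the pair $z_i-x',\ z_j-x'$. We get
$$|D_i-D_j|\le r_i+r_j+\tfrac15|z_i-z_j|\le\tfrac3{10}(D_i+D_j).$$
Thus $D_i\le2D_j$. Consequently, for every cap and all $x,x'$,
$$\sum_{i\in\Sigma\cap\mathcal A}m_iD_i^{-n}\lesssim M_\Sigma(x).\tag{3.3}$$

**Step 3: selecting heavy caps.** Fix $0<s\le\alpha$. Call a cap of radius $t$ *heavy* if $m(\Sigma)>st^n$. Choose disjoint heavy caps $\Sigma_1,\Sigma_2,\dots$ successively. At each step, require the radius $t_k$ to be at least half the supremum of the radii of heavy caps made of unused indices. The process terminates, and it does not depend on $x$ or $x'$.

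Set $t(i)=t_k$ for $i\in\Sigma_k$, and $t(i)=0$ for indices never used. A cap of radius $t$ all of whose indices satisfy $t(i)<t/2$ cannot be heavy. Otherwise some step would use one of its indices, and at the first such step the whole cap would be available, forcing $t_k\ge t/2$.

Split $H=H'+H''$, where $H'$ contains the indices with $D_i>4t(i)$. For fixed $t$, those among them with $h_i(t)\ne0$ form a cap of radius $t$ and satisfy $t(i)<t/2$. Hence $\sup|H'|\lesssim s$.

Let $U_k$ be the ball of radius $12t_k$ about one of the points $z_i$, $i\in\Sigma_k$. If an index of $\Sigma_k$ occurs in $H''$, then $x\in U_k$. By (3.3),
$$V_1(H'')\lesssim G_s(x):=\sum_k1_{U_k}(x)M_{\Sigma_k}(x).$$
Therefore $N_{Cs}(H)\lesssim G_s(x)/s$.

Since $\tau(U_k)\lesssim t_k^n\le m(\Sigma_k)/s$, (3.1) gives
$$\int_{\{M\le\alpha\}}G_s\,d\tau\le\sum_k\Big(s\tau(U_k)+\int_s^\alpha\tau\{M_{\Sigma_k}>u\}\,du\Big)\lesssim\Big(1+\log\frac\alpha s\Big)\sum_im_i.$$
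On $\{M\le\alpha\}$ we have $\sup|H|\lesssim\alpha$, so (2.1) yields
$$V_2(H)^2\lesssim\sum_{j\ge0}2^{-j}\alpha\,G_{2^{-j}\alpha}(x).$$
Integrating proves (3.2). ∎

The cone argument is related to the proof of Besicovitch's covering theorem and to Hochman's theorem on non-concentration of measure near spheres [H].

## 4. Bilipschitz images

**Lemma 5.** *Let $X:\mathbb R^n\to\mathbb R^d$ be $L$-bilipschitz, $D\subset\mathbb R^n$ a ball, and $|g|\le1_D$. Let $\sigma_g$ be the image of $g\,du$ under $X$. Then*
$$\lambda^2\int_DN_\lambda^*(\sigma_g,X(u))\,du\lesssim_L|D|.$$

*Proof.* **Step 1: reduction to curves.** By scaling, let $D$ be the unit ball, and put $\ell=4L$. For $u\in D$ and $t>2|x'-X(u)|$,
$$T_t\sigma_g(x')=\int_{t<|x'-X(v)|\le\ell}K(x'-X(v))\,g(v)\,dv.$$
Since $g=(g+2)-2$, it suffices to treat the right side when $1\le g\le3$ on $\mathbb R^n$.

Use polar coordinates about $u$. By convexity of $\Lambda_\lambda$, (2.2) and Fubini's theorem, it suffices to prove a uniform estimate on each line $\{w+se:s\in\mathbb R\}$. On this line change variables by $dv=g(w+se)\,ds$. Write $s=S(v)$ and $Y(v)=X(w+S(v)e)$. After enlarging $L$, with $\ell$ unchanged, both $S$ and $Y$ are $L$-bilipschitz.

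Put $Z=(Y,S)$ and $k(y,s)=K(y)|s|^{n-1}$. The function $k$ is odd. On the region $|y|\approx|s|\approx r$ it is $O(r^{-1})$ and has Lipschitz constant $O(r^{-2})$.

Fix an integer $m$ with $2^m\ge4L\ell$. Up to an additive constant, the function to be estimated is
$$a(t)=\int_{|v-u|\le2^m}1_{|x'-Y(v)|>t}\,f(v)\,dv,\qquad f(v)=k\big(x'-Y(v),S(u)-S(v)\big),$$
on $2\delta<t\le\ell$, where $\delta=|x'-Y(u)|$. We must show that
$$\lambda^2\int_I\sup_{x'}N_\lambda(a)\,du\lesssim1\tag{4.1}$$
for an interval $I$ of bounded length. Choose a compactly supported Lipschitz function $W$, with $\|W'\|_2\lesssim1$, that equals $Z$ up to a constant on the $2^{m+1}$-neighbourhood of $I$.

**Step 2: dyadic truncations.** For $i<m$ let
$$U_i(u)=\int_{2^i<|v-u|\le2^m}k(Z(u)-Z(v))\,dv.$$
Extend $k$ from $\{z/L\le|y|,|s|\le Lz\}$ to a function $k_z$ with $k_z(0)=0$ and Lipschitz constant $O(z^{-2})$. Put
$$\kappa_z(u)=k_z(W(u)-W(u+z)),\qquad\phi_j(u)=\int_{2^j}^{2^{j+1}}\big(\kappa_z(u)-\kappa_z(u-z)\big)\,dz.$$
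By oddness, $U_i=\sum_{i\le j<m}\phi_j$ on $I$.

The squared $\dot H^{1/2}$ norm of a function $F$ is a multiple of $\iint|F(u)-F(v)|^2|u-v|^{-2}\,du\,dv$. So for $z\approx2^j$,
$$\|\kappa_z\|_{\dot H^{1/2}}\lesssim z^{-2}\|W-W(\cdot+z)\|_{\dot H^{1/2}}\lesssim z^{-3/2}c_j,$$
where
$$c_j^2=\int\min\big(2^j|\xi|,(2^j|\xi|)^{-1}\big)\,|\widehat{W'}(\xi)|^2\,d\xi,\qquad\sum_jc_j^2\lesssim1.$$
It follows that $\|\phi_j\|_{\dot H^{1/2}}\lesssim2^{-j/2}c_j$ and $\|\phi_j\|_{\dot H^{-1/2}}\lesssim2^{j/2}c_j$. Hence $|\langle\phi_i,\phi_j\rangle|\lesssim2^{-|i-j|/2}c_ic_j$, and $\phi=\sum_{j<m}\phi_j$ satisfies $\|\phi\|_2\lesssim1$.

Let $A_i$ be the averages in (2.5). Estimate $(1-A_i)\phi_j$ for $j\ge i$, and $A_i\phi_j$ for $j<i$, by Plancherel's theorem. This gives
$$\|U_i-A_i\phi\|_{L^2(I)}\lesssim\sum_j2^{-|i-j|/2}c_j,$$
which is square summable in $i$. By (2.5),
$$\lambda^2\int_IN_\lambda\big((U_i(u))_i\big)\,du\lesssim1.\tag{4.2}$$

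**Step 3: a flatness coefficient.** Let $q=3/2$ and
$$\omega(u,r)=r^{-1}\min_{p\in\mathbb R^{d+1}}V_q\big(v\mapsto W(v)-pv;\ [u-4Lr,u+4Lr]\big).$$
We claim the following variant of Dorronsoro's estimate:
$$\sum_{r\in2^{\mathbb Z}}\int\omega(u,r)^2\,du\lesssim1.\tag{4.3}$$

The interval in the definition lies in an interval $Q$ of comparable length from one of three shifted dyadic grids. Take $p$ to be the mean of $W'$ on $Q$, and let $w_J$ be the Haar coefficients of $W'$. On $Q$, the function $W(v)-pv$ is a constant plus a sum of tents, supported on the dyadic $J\subset Q$, of heights $|J|^{1/2}|w_J|/2$.

The $2^l$ tents with $|J|=2^{-l}|Q|$ are disjoint, so $V_q$ of their sum is at most a constant times the $\ell^q$ norm of their heights. By Hölder's inequality this is $\lesssim|Q|^{1/2}2^{-l/3}(\sum_J|w_J|^2)^{1/2}$. Thus
$$|Q|\,\omega(u,r)^2\lesssim\sum_{J\subset Q}(|J|/|Q|)^{1/3}|w_J|^2.$$
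Summing over $Q$ proves (4.3).

**Step 4: one scale.** Let $r=2^i\le\ell$ and $\delta\le cr$, with $c>0$ small. Write $\|\cdot\|$ for the supremum plus $V_2$ on $[r,2r]$. We claim that
$$\|a-U_i(u)\|\lesssim\eta:=\omega(u,r)+\delta/r.\tag{4.4}$$

Normalize $r=1$ and $u=0$. Put $v_0=1/(4L)$ and $v_1=4L$. By the smoothness of $k$, $a(t)-U_i$ differs by a constant of size $O(\delta)$ from
$$E(t)=\int_{v_0\le|v|\le v_1}\big(1_{|v|\le1}-1_{|x'-Y(v)|\le t}\big)f(v)\,dv.$$
Clearly $\|E\|\lesssim1$, so we may assume that $\eta$ is small.

Let $p=(p',p'')$ be the minimizer in $\omega$. Then $|p'|\approx|p''|\approx1$. On the domain of integration $f=f_0+O(\eta)$, where $f_0(v)=k(-pv)$ is odd and Lipschitz. So, up to an error of norm $O(\eta)$, we have $E=G_--G_+$, where
$$G_\pm(t)=\int_{v_0}^{v_1}1_{\psi_\pm(v)\le t}\,f_0(v)\,dv,\qquad\psi_\pm(v)=|Y(\pm v)-x'|.$$
Let $F(v)=\int_{v_0}^vf_0$. It suffices to show that $\|G_\pm-F(\cdot/|p'|)\|\lesssim\eta$. We drop the sign.

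Call a function *small* if its supremum and its $V_q$ are $O(\eta)$. If $\epsilon$ is small, then so is $v\mapsto\Psi(v,\epsilon(v))$, provided $\Psi(v,0)=0$, $|\partial_\epsilon\Psi|\lesssim1$ and $|\partial_v\Psi|\lesssim|\epsilon|$. Taking $\Psi=|p'v+\epsilon|-|p'v|$ shows that
$$\psi(v)=|p'|v+\zeta(v),\qquad\zeta\text{ small}.$$

We have $\psi(v_0)<1$ and $\psi(v_1)>2$. For $t\in[1,2]$ let $J_t$ be the interval between the first and last solutions of $\psi=t$, and let $v(t)$ be its left endpoint. The function $v(t)$ is increasing, so
$$v(t)-t/|p'|=-\zeta(v(t))/|p'|$$
is small. Since $F'$ is Lipschitz, the observation above shows that $F(v(t))-F(t/|p'|)$ is small.

It remains to bound
$$R(t)=G(t)-F(v(t))=\int_{v_0}^{v_1}1_{v\ge v(t),\ \psi(v)\le t}\,f_0(v)\,dv.$$
The integrand is supported in $J_t$, and $\zeta$ changes by $|p'||J_t|$ across $J_t$. Hence $\sum|J_t|^q\lesssim\eta^q$ for every disjoint family of these intervals. In particular $\sup|R|\lesssim\eta$.

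By Vitali's lemma, the union $O_s$ of those $J_t$ longer than $s$ has measure $\lesssim\eta^qs^{1-q}$. For fixed $v$, the indicator in $R$ equals one on an interval of $t$'s. So the part of the integral over $O_s$ has $V_1\lesssim|O_s|$. The rest is $O(s)$ uniformly in $t$. Thus $N_{Cs}(R)\lesssim(\eta/s)^q$. Since $q<2$, (2.1) gives $V_2(R)\lesssim\eta$. This proves (4.4).

**Step 5: summation.** The intervals in Step 4 cover $(2\delta,\ell]$ except for a subinterval of $(2\delta,C\delta]$, on which $V_1(a)\lesssim1$. By (2.3) and (4.4),
$$\lambda^2N_{6\lambda}(a)\lesssim1+\sum_r\omega(u,r)^2+\lambda^2N_\lambda\big((U_i(u))_i\big).$$
The right side does not depend on $x'$. Now (4.2) and (4.3) give (4.1). ∎

## 5. Measures near a bilipschitz image

**Lemma 6.** *Let $\Gamma=X(\mathbb R^n)$ with $X$ $L$-bilipschitz. Let $\nu$ be carried by a Borel set $E$ of diameter at most $\ell$, and let $\delta:E\to[0,\ell]$ be Borel. Suppose that for $x\in E$,*
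$$\operatorname{dist}(x,\Gamma)\le\delta(x),\qquad\nu(B(x,r))\le r^n\quad\text{for }r>\delta(x).$$
*Then*
$$\lambda^2\int N_\lambda^*\big(\nu,x;(\delta(x),\infty)\big)\,d\nu(x)\lesssim_L\ell^n.$$

*Proof.* Note that $\|\nu\|\lesssim\ell^n$. Replace $\delta$ by $\varepsilon+\inf_{y\in E}(\delta(y)+|x-y|)$, with $0<\varepsilon<\ell$. A bound uniform in $\varepsilon$ suffices. Now $\delta\ge\varepsilon$ is $1$-Lipschitz on $\mathbb R^d$, $\operatorname{dist}(x,\Gamma)\le\delta(x)$, and $\nu(B(x,r))\lesssim r^n$ for $r\ge\delta(x)$. In this proof, starred quantities at $x\in E$ refer to the interval $(\delta(x),\infty)$.

**Moving the mass to $\Gamma$.** Partition $E$, up to a null set, into finitely many sets $E_i$ of diameter at most $\varepsilon/2$ and mass $m_i>0$. Pick $z_i\in E_i$, and order the indices so that $\delta_i=\delta(z_i)$ is nondecreasing. Then $\delta\approx\delta_i$ on $E_i$. Choose $u_i$ with $|X(u_i)-z_i|\le\delta_i$, and set
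$$D_i=B(u_i,\delta_i),\qquad B_i=B(z_i,(L+1)\delta_i),\qquad\gamma_i=m_i/\delta_i^n.$$

If $j\le i$ and $D_j$ meets $D_i$, then $E_j\subset B(z_i,C\delta_i)$. So Lemma 3 applies with Lebesgue measure. It gives $0\le g_i\lesssim\gamma_i1_{D_i}$ with $\int g_i=m_i$ and $\sum g_i\lesssim1$. Put $\sigma_i=\sigma_{g_i}$. The measure $b_i=\nu|_{E_i}-\sigma_i$ has mean zero and is carried by $B_i$. We use the notation of Section 3 for these pieces.

The growth bound gives $M\lesssim1$ everywhere. Splitting into dyadic annuli, it also gives, for $w\ge0$,
$$\int\Phi w\,d\nu\lesssim\sum_im_i\inf_{E_i}M_\nu w\le\int M_\nu w\,d\nu.$$
By duality,
$$\int\Phi^2\,d\nu\lesssim\|\nu\|.\tag{5.1}$$

**Moving the evaluation point to $\Gamma$.** For any ball $D$ and $|g|\le1_D$ we claim that
$$\lambda^2\sum_{j:\,D_j\subset D}\int_{E_j}N_\lambda^*(\sigma_g,x)\,d\nu(x)\lesssim|D|.\tag{5.2}$$
Let $x\in E_j$ and $u\in D_j$, so that $|x-X(u)|\lesssim\delta(x)$. Given $x'$, put $t_0=\max(\delta(x),2|x-x'|)$. Every $t\ge Ct_0$ satisfies $t>2|x'-X(u)|$. On $[t_0,Ct_0]$ the function $T_t\sigma_g(x')$ has $V_1\lesssim1$. Hence
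$$\lambda^2N_{3\lambda}^*(\sigma_g,x)\lesssim1+\lambda^2N_\lambda^*\big(\sigma_g,X(u);(0,\infty)\big).$$
Integrate against $m_j^{-1}g_j(u)\,du\,d\nu|_{E_j}(x)$ and sum over $j$. Since $\sum g_j\lesssim1$, Lemma 5 gives (5.2).

**Four terms.** For $x\in E$ write
$$\nu=\sum_i\sigma_i+b^x+\sum_{i:\,x\in20B_i}\nu|_{E_i}-\sum_{i:\,x\in20B_i}\sigma_i.$$
The first term is controlled by (5.2) with $D$ of radius $C\ell$. The second is controlled by (5.1) and Lemma 4, with $\tau=c\nu$ and $\alpha=C$.

For the third term use (2.4). If $y\in E_i$ and $|x-y|>\delta(x)/2$, then $\delta_i\lesssim\delta(y)\le3|x-y|$. So this term has
$$V_1^*\lesssim\sum_i\gamma_i1_{20B_i}(x)\lesssim\Phi(x),$$
and (5.1) applies.

For the fourth term, note that if $E_j$ meets $20B_i$, then $\delta_j\lesssim\delta_i$ and $D_j\subset CD_i$. So (5.2) and (2.2) give
$$\int_{20B_i}\Lambda_s^*(\sigma_i,x)\,d\nu(x)\lesssim\gamma_im_i/s\qquad(s>0).$$
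Define
$$H_i=\sum\{\gamma_j:j\ge i,\ 20B_j\cap20B_i\ne\emptyset\},\qquad\lambda_i=\frac{\lambda\gamma_i}{(1+H_i)^2}.$$
Then $H_i\lesssim\inf_{E_i}\Phi$. The balls $20B_i$ containing a given $x$ meet each other, so
$$\sum_{i:\,x\in20B_i}\lambda_i\le\lambda\int_0^\infty(1+s)^{-2}\,ds=\lambda.$$
By (2.2) and (5.1),
$$\lambda\int\Lambda_\lambda^*\Big(\sum_{i:\,x\in20B_i}\sigma_i,\,x\Big)d\nu\le\lambda\sum_i\int_{20B_i}\Lambda^*_{\lambda_i}(\sigma_i,x)\,d\nu\lesssim\sum_im_i(1+H_i)^2\lesssim\|\nu\|.$$
Since $\lambda N_{2\lambda}\le\Lambda_\lambda$, the proof is complete. ∎

## 6. The testing estimate

**Proposition 7.** *If $\nu$ is compactly supported and has growth, then*
$$\lambda^2\int N_\lambda^*(\nu,x)\,d\nu(x)\lesssim\|\nu\|+\mathcal E(\nu).$$

*Proof.* Take the corona decomposition. For $x\in R_0$, let $R_0\supset R_1\supset\cdots$ be the cells of $\mathrm{Top}$ containing $x$. Fix $0<c<1$ so that $B(x,c\ell(Q))\subset1.1B_Q$ whenever $x\in Q$. Put $\theta_i=\theta_{R_i}$ and $t_i=c\ell(R_i)$, both zero once the chain has ended. By (C4),
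$$\Theta:=\int\sum_i\theta_i^2\,d\nu\lesssim\|\nu\|+\mathcal E(\nu).$$

We have $t_{i+1}\le t_i/2$, and (C2) gives
$$\theta_\nu(x,r)\lesssim\theta_i\qquad(t_{i+1}\le r\le t_i).\tag{6.1}$$
Let $p_i=\sum_{j\le i}2^{j-i}\theta_j$. This is constant on $R_i$, and $\sum_ip_i^2\lesssim\sum_i\theta_i^2$. By (6.1) and $\|\nu\|\lesssim\theta_0t_0^n$,
$$\int\frac{t_i\,d\nu(y)}{(t_i+|x-y|)^{n+1}}\lesssim p_i.\tag{6.2}$$
For $x\in R$ put $h_R(x)=\log_2^+\big(\ell(R)/\operatorname{dist}(x,R_0\setminus R)\big)$. By (C1),
$$\nu\{x\in R:h_R(x)\ge l\}\lesssim2^{-l/2}\nu(R).\tag{6.3}$$

It suffices to treat $t>\varepsilon$ uniformly in $\varepsilon$. Apply (2.3) with the cut points $t_i$. On $[t_0,\infty)$ we have $V_1^*\lesssim\theta_0$.

**Between cut points.** Let $R=R_i$ and $I_i=[t_{i+1},t_i]$. By (2.4), (6.1) and (6.2),
$$V_1^*(\nu|_{R^c},x;I_i)\lesssim p_i(1+h_R(x)).$$
By (6.3), the squares of these terms have total integral $\lesssim\Theta$.

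For $\nu|_R$, put $\delta(x)=\ell(\tilde Q)$ if $x\in Q\in\mathrm{Stop}(R)$, and $\delta(x)=0$ otherwise. By (C3) and (6.1), Lemma 6 applies to $\nu|_R/(C\theta_R)$. It gives
$$\lambda^2\int_RN_\lambda^*\big(\nu|_R,x;(\delta(x),\infty)\big)\,d\nu\lesssim\theta_R^3\ell(R)^n\lesssim\theta_R^2\nu(R).$$

If $x\in Q\in\mathrm{Stop}(R)$, then also $V_1^*(\nu|_R,x;[t_{i+1},2\delta(x)])\lesssim\theta_R$. Indeed, in (2.4) the range $2\ell(Q)<|x-y|\le c\ell(\tilde Q)$ is controlled by (C3). What remains consists of boundedly many dyadic annuli, each contributing $O(\theta_R)$. Thus
$$\lambda^2\int\sum_iN_\lambda^*(\nu,x;I_i)\,d\nu\lesssim\Theta.$$

**At the cut points.** We compare with a martingale, using antisymmetry as in [MT1]. Let $R=R_i$ and $t_i>\max(\varepsilon,2|x-x'|)$. Write $\langle\cdot\rangle_R$ for the $\nu$-average over $R$. Since $K$ is odd,
$$\langle T_\varepsilon\nu\rangle_R=\langle T_\varepsilon(\nu|_{R^c})\rangle_R.$$
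For $z\in R$, the kernel bounds and (6.2) give
$$|T_{t_i}\nu(z)-T_{t_i}\nu(x')|+|T_{t_i}(\nu|_R)(z)|\lesssim p_i.$$
Therefore
$$|T_{t_i}\nu(x')-\langle T_\varepsilon\nu\rangle_R|\lesssim p_i+e_R,\qquad e_R=\frac1{\nu(R)}\int_R\int_{B(z,t_i)\setminus R}\frac{d\nu(y)\,d\nu(z)}{|z-y|^n}.\tag{6.4}$$

The inner integral is $\lesssim\sum_{l\ge0}1_{h_R(z)\ge l}\,\theta_\nu(z,2^{-l}t_i)$. By (6.1), $\theta_\nu(z,2^{-l}t_i)^2\lesssim\sum_{j=i}^{i+l}\theta_j(z)^2$. So Cauchy–Schwarz and (6.3) yield
$$e_R^2\,\nu(R)\lesssim\sum_{l\ge0}2^{-l/4}\int_R\sum_{j=i}^{i+l}\theta_j^2\,d\nu.$$
Summing over $R$ gives $\sum_Re_R^2\nu(R)\lesssim\Theta$. Hence the squares of the errors in (6.4) have total integral $\lesssim\Theta$.

Finally, $(\langle T_\varepsilon\nu\rangle_{R_i})_i$ is a subsequence of the martingale of $T_\varepsilon\nu$ for the partitions $\mathcal D_k$, evaluated at $x$. Its jumps are controlled by (2.5) and (C4). ∎

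**Corollary 8.** *Let $\mu$ satisfy (JW) with $A=1$. If $0\le g\le1$ has compact support and $G$ is a bounded Borel set, then*
$$\lambda^2\int_GN_\lambda^*(g\mu,x)\,d\mu(x)\lesssim\int g\,d\mu+\mu(G).\tag{6.5}$$

*Proof.* For a cube $Q$ of side $\ell(Q)$ put
$$b_\nu(Q)=\ell(Q)^{-2n-2}\inf_P\int_Q\operatorname{dist}(y,P)^2\,d\nu(y).$$
Every ball lies in a cube of comparable size from one of $3^d$ shifted dyadic grids. Also $Q\subset B(x,\operatorname{diam}Q)$ for $x\in Q$. Hence $\mathcal E(\nu)\approx\sum_Qb_\nu(Q)\nu(Q)^2$, with the sum over these grids.

By (JW), $\sum_{Q\subset S}b_\mu(Q)\mu(Q)^2\lesssim\mu(S)$ in each grid. For compactly supported $0\le h\le2$, the dyadic Carleson embedding theorem gives
$$\mathcal E(h\mu)\lesssim\sum_Qb_\mu(Q)\Big(\int_Qh\,d\mu\Big)^2\lesssim\int h\,d\mu.$$
Apply Proposition 7 to $h\mu/2$ with $h=g+1_G$ and with $h=1_G$. Both functions are at least $1$ on $G$, and their difference is $g$. ∎

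## 7. Proof of Theorem 2

### Weak type for jumps

By homogeneity and (2.1), it suffices to show, for positive $\nu$ and uniformly in $\lambda$, that
$$\mu\{J_\lambda^*(\nu,\cdot)>C\}\lesssim\|\nu\|.$$
We may assume $\|\mu\|>\|\nu\|$.

As in [NTrV], we reduce to finite sums $\nu=\sum m_i\delta_{z_i}$. If such sums $\nu_k$ converge weakly to $\nu$ with the same mass, then $T_t\nu_k(x')\to T_t\nu(x')$ for all but countably many $t$. Right-continuity gives $N_\lambda^*(\nu,x)\le\liminf_kN_\lambda^*(\nu_k,x)$, which justifies the reduction.

The set of $r$ with $\nu(B(z_i,r))>\mu(B(z_i,3r))$ is nonempty and bounded. Choose $a_i$ in it exceeding half its supremum. By Vitali's lemma, $O=\bigcup_iB(z_i,a_i)$ satisfies $\mu(O)\le\|\nu\|$.

Let $B_i$ be the first of the balls $B(z_i,20^ka_i)$, $k\ge1$, for which $\mu(20B_i)\le20^{n+1}\mu(B_i)$. It exists by growth, since $\mu(B(z_i,20a_i))\ge m_i>0$. The densities of the preceding balls increase geometrically and are at most $1$, so
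$$\int_{20B_i\setminus B(z_i,a_i)}|x-z_i|^{-n}\,d\mu(x)\lesssim1.\tag{7.1}$$

Also $\nu(2B_i)\le\mu(6B_i)\lesssim\mu(B_i)$, so Lemma 3 applies after ordering the balls by radius. With $\gamma_i=m_i/\mu(B_i)$, it gives $0\le g_i\le2\gamma_i1_{B_i}$ with $\int g_i\,d\mu=m_i$ and $g=\sum g_i\lesssim1$. Set $b_i=m_i\delta_{z_i}-g_i\mu$, and write
$$\nu=g\mu+b^x+\sum_{i:\,x\in20B_i}m_i\delta_{z_i}-\sum_{i:\,x\in20B_i}g_i\mu.$$
We show that each term has $J_\lambda^*\lesssim1$ outside a set of measure $O(\|\nu\|)$.

1. If $G$ is a bounded Borel subset of $\{J_\lambda^*(g\mu,\cdot)>C_1\}$, then (6.5) gives $C_1^2\mu(G)\lesssim\|\nu\|+\mu(G)$. Take $C_1$ large.

2. Growth gives $\int\Phi\,d\mu\lesssim\|\nu\|$. Apply Lemma 4 with $\tau=\mu$ and $\alpha=1$, and then Chebyshev's inequality.

3. By (2.4) and (7.1), $V_1^*$ of the third term has integral $\lesssim\|\nu\|$ over $O^c$.

4. We have $\int\sum_i\gamma_i1_{20B_i}\,d\mu\lesssim\|\nu\|$, so we may restrict to the set where $\sum_i\gamma_i1_{20B_i}\le1$. There, $\Lambda_\lambda^*$ of the fourth term is at most $\sum_i1_{20B_i}\Lambda^*_{\lambda\gamma_i}(g_i\mu,\cdot)$. Apply (6.5) to $g_i/(2\gamma_i)$ with $G=20B_i$, and use (2.2). This gives
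$$\lambda\int_{20B_i}\Lambda^*_{\lambda\gamma_i}(g_i\mu,x)\,d\mu(x)\lesssim\gamma_i\mu(B_i)=m_i.$$
Sum over $i$, and use $\lambda N_{2\lambda}\le\Lambda_\lambda$ and Chebyshev's inequality.

### Weak type for variation

Let $\epsilon=(\rho-2)/4$. By what we just proved, outside a set of measure $\lesssim\sum_{k\ge0}2^{-k\epsilon}\|\nu\|$ we have $J^*_{2^{-k}}\le2^{k\epsilon-1}$ for all $k\ge0$. At such points $N_1^*=0$, and (2.1) gives
$$(V_\rho^*)^\rho\lesssim\sum_{k\ge0}2^{-k(\rho-2-2\epsilon)}\lesssim_\rho1.$$
Homogeneity gives the weak type estimate.

### The $L^p$ bounds

Here, as in [ZK], the non-tangential supremum makes localization immediate. Let $f$ be bounded with compact support, and write $F(x)=F^*(f\mu,x)$. Let $\alpha>0$, with $\alpha\ge\lambda$ in the jump case. We claim that for small $\gamma>0$,
$$\mu\{F>5\alpha,\ M_\mu f\le\gamma\alpha\}\lesssim\gamma\,\mu\{F>\alpha\}.\tag{7.2}$$

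The set $\Omega=\{F>\alpha\}$ is open, and it is bounded by (2.4). Cover it by Whitney balls $B=B(w,r)$, with $r=\operatorname{dist}(w,\Omega^c)/100$, such that the balls $5B$ have bounded overlap. Consider a ball $B$ containing a point $x_B$ with $M_\mu f(x_B)\le\gamma\alpha$.

Let $x\in B$, and choose $x''\notin\Omega$ with $|x-x''|\le101r$. Given $x'$, put $t_1=\max(r,2|x-x'|)$. Split the range $t>2|x-x'|$ into three parts.

* If $t\ge204t_1$, then $t>2|x'-x''|$. This part contributes at most $F(x'')\le\alpha$.
* On $[t_1,204t_1]$ we have $V_1\lesssim t_1^{-n}\int_{B(x_B,Ct_1)}|f|\,d\mu\lesssim\gamma\alpha$.
* For $t\le r$, the increments depend only on $f1_{3B}$.

Each cut loses at most one jump. Thus, in both cases,
$$F(x)\le3\alpha+C\gamma\alpha+F^*(f1_{3B}\mu,x).$$
Since $3B\subset B(x_B,4r)\subset5B$, we have $\|f1_{3B}\|_{L^1(\mu)}\le\gamma\alpha\mu(5B)$. The weak type estimate, summed over $B$, proves (7.2).

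Integrate (7.2) against $\alpha^{p-1}d\alpha$ up to a finite height. These integrals are finite by the weak type estimate. For small $\gamma$ the right side can be absorbed, and the maximal theorem gives the $L^p$ bound for $V_\rho^*$.

For $J_\lambda^*$, the levels below $5\lambda$ add a term bounded by
$$C_p\lambda^p\mu\{J_\lambda^*>0\}\le C_p\lambda^p\mu\{V_3^*>\lambda\}\lesssim\|f\|_p^p.$$

Finally, growth and Hölder's inequality show that $f\mapsto T_t(f\mu)(x')$ is continuous on $L^p(\mu)$. Fatou's lemma extends the bounds to all $f\in L^p(\mu)$. ∎

## 8. Proof of Theorem 1

It suffices to verify (JW). Since $\mu$ has no atoms, boundedness of the Riesz transform implies $\mu(B(x,r))\lesssim r^n$ [D, Part III, Proposition 1.4]. For a cube $Q$ put $\nu=\mu|_Q$. The Riesz transform is bounded on $L^2(\nu)$ with no larger norm.

**The case $n=d-1$.** By [DT, Theorem 1.2], for every ball $B$,
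$$\int_B\int_0^{r(B)}\beta_\nu(x,r)^2\,\theta_\nu(x,r)\,\frac{dr}r\,d\nu(x)\lesssim\nu(B),$$
with a constant controlled by the operator norm. Letting $B$ increase to $\mathbb R^d$ gives $\mathcal E(\nu)\lesssim\|\nu\|$.

**The case $n=1$.** Let $c(x,y,z)$ be the reciprocal of the circumradius of $x,y,z$. The Melnikov–Verdera identity [MV] holds in $\mathbb R^d$, because any three points are coplanar. It gives
$$\iiint c(x,y,z)^2\,d\nu\,d\nu\,d\nu\lesssim\|\nu\|.$$
Let $P_{xz}$ be the line through $x$ and $z$. Then
$$\beta_\nu(x,r)^2\,\theta_\nu(x,r)\le r^{-4}\iint_{B(x,r)^2}\operatorname{dist}(y,P_{xz})^2\,d\nu(y)\,d\nu(z),$$
and $\operatorname{dist}(y,P_{xz})=\frac12c(x,y,z)|y-x||y-z|$. Integrating over $r\ge\max(|x-y|,|x-z|)$ against $dr/r$, and then over $x$, gives
$$\mathcal E(\nu)\lesssim\iiint c^2\,d\nu\,d\nu\,d\nu\lesssim\|\nu\|.$$

In both cases (JW) holds. Theorem 2 now applies to every admissible kernel, and in particular to each component of the Riesz kernel. ∎
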